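\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lat}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bw}{\mathbf w}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\per}{\mathrm{per}}
\newcommand{\out}{\mathrm{out}}
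\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Supercell energies of local defects in every charge state\\ in the reduced Hartree-Fock model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the leading finite-size error of the supercell reduced Hartree-Fock energy of a local defect in an insulator, for a defect of any strength and any number of electrons. We first prove that a defect binds only a bounded range of charges. Inside this range, the error in a supercell of size $L$ is the Makov-Payne term, up to $O(L^{-3})$. Outside it, the coefficient of $L^{-1}$ is instead the energy of an obstacle problem on the torus, which grows at most like the cube root of the charge. The remainder is then $O(L^{-7/4})$, and this exponent is optimal.
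\end{abstract}

\section{Introduction}

Formation energies of point defects are usually computed in a periodic box $\Gamma_L=L\Gamma$, for several values of the number of electrons. If the box carries a net charge $q$, the defect interacts with its periodic images and with the compensating background. Leslie and Gillan~\cite{LG} and Makov and Payne~\cite{MP} proposed that the resulting error is $\fm q^2/(2L)$, where $\fm$ is a Madelung constant screened by the dielectric matrix of the crystal (see also~\cite{FNV,MH}). Such corrections have been observed to perform poorly when part of the charge is delocalized~\cite{KRP}.

The reduced Hartree-Fock (rHF) model for defects was introduced by Canc\`es, Deleurence and Lewin~\cite{CDL}, who proved that it is the limit of the supercell model. Gontier and Lahbabi proved exponential convergence for perfect insulators~\cite{GL1}. In~\cite{GL2} they derived the Makov-Payne term for a small defect $\nu$ at fixed Fermi level, with an error
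\begin{equation}\label{eq:GL}
O\big(\|\nu\|^3+\|\nu\|^2L^{-3}+\|\nu\|e^{-\alpha L}\big).
\end{equation}
The first term of~\eqref{eq:GL} does not tend to zero with $L$. Moreover, in that regime no electron is added to or removed from the crystal.

We consider here an arbitrary defect, of nuclear charge $Z=\int\nu$, and an arbitrary number $N\in\R$ of extra electrons. We show that the values of $N$ that the defect can bind form a bounded interval $[N_-,N_+]$ containing $Z$. If $N_*$ is the point of this interval closest to $N$, our main result is
\begin{equation}\label{eq:intro}
E^L(N)=E(N)+\frac{\fe\big(|N_*-Z|,\,|N-N_*|\big)}{L}+O(L^{-7/4}).
\end{equation}
Here $\fe(z,n)$ is the least electrostatic energy of a point charge $z$ and a mobile charge $n$ of the same sign on the unit torus. For $N_-<N<N_+$ we get the Makov-Payne term with a remainder $O(L^{-3})$, and the term $\|\nu\|^3$ disappears from~\eqref{eq:GL}. Outside $[N_-,N_+]$ the law is different: for large $|q|$ the coefficient is a multiple of $z^{5/3}|q|^{1/3}$. The exponent $7/4$ comes from a layer around a free boundary, and we prove that it cannot be improved.

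Several of our tools are borrowed. The analysis of the screened Coulomb kernel follows the Bloch wave method of~\cite{CL,GL2} and of Canc\`es, Levitt and Thomas~\cite{CLT}. The bound on $N_\pm$ adapts the multiplication by $|x|$ of Benguria and Lieb~\cite{Lieb} (see~\cite{Sol} for rHF atoms), and our decay estimates are of Agmon type~\cite{Agmon}. The problem defining $\fe$ is an instance of partial balayage~\cite{GR}, and we use Caffarelli's regularity theory for it~\cite{Caf1,Caf2}.

Section~\ref{sec:models} contains the models and the statements. In Section~\ref{sec:response} we study the nonlinear response of the Fermi sea and the far field of a defect. In Section~\ref{sec:supercell} we compare the two models by duality and conclude. The proofs of the intermediate results are gathered in Section~\ref{sec:proofs}, and two appendices treat the obstacle problem and singular Riemann sums.

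\section{The models and the main results}\label{sec:models}

\subsection{The perfect crystal}

Let $\Lat$ be a lattice of $\R^3$, with unit cell $\Gamma$ centered at $0$ and reciprocal lattice $\Lat^*$. We identify $\Gamma_L=L\Gamma$ with the torus $\T_L=\R^3/L\Lat$. The nuclear density $\mu_\per\in L^2_{\rm loc}$ is real and $\Lat$-periodic. The periodic rHF ground state~\cite{CLL,CDL} satisfies
\[
\gamma_0=\one(H_0\le\eps_F),\qquad H_0=-\tfrac12\Delta+V_0,\qquad -\Delta V_0=4\pi(\rho_{\gamma_0}-\mu_\per),
\]
where $V_0$ is bounded, periodic and of zero mean. We always assume:
\[
\boxed{\textbf{(A1)}\ \ \eps_F\text{ lies in a gap }(\Sigma_-,\Sigma_+)\text{ of }\spec(H_0),\text{ with }\Sigma_\pm\in\spec(H_0).}
\]

\subsection{The energy of a defect}

The defect is any real $\nu\in L^2(\R^3)$ with compact support, and $Z=\int\nu$. We write $v_cf=f*|\cdot|^{-1}$ and $D(f)=\int f\,v_cf$. The space $\cC$ of densities with $D(f)<\infty$ is dual to $\dot H^1=\{V\in L^6,\ \nabla V\in L^2\}$. Let $Q^{--}=\gamma_0Q\gamma_0$ and $Q^{++}=(1-\gamma_0)Q(1-\gamma_0)$. The set $\cK$ consists of the self-adjoint operators with
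\[
-\gamma_0\le Q\le1-\gamma_0,\qquad(1-\Delta)^{1/2}Q\in\fS_2,\qquad(1-\Delta)^{1/2}Q^{\pm\pm}(1-\Delta)^{1/2}\in\fS_1 .
\]
With $\Tr_0Q=\Tr(Q^{++}+Q^{--})$, the energy $\cF$ is defined by
\begin{equation}\label{eq:F}
\cF(Q)-\eps\Tr_0Q=\Tr\big(|H_0-\eps|(Q^{++}-Q^{--})\big)+\tfrac12D(\rho_Q-\nu)-\int V_0\nu
\end{equation}
for any $\eps\in[\Sigma_-,\Sigma_+]$. We set
\[
E(N)=\inf\{\cF(Q),\ Q\in\cK,\ \Tr_0Q=N\},\qquad J(\eps)=\inf_N\,\{E(N)-\eps N\}.
\]
A \emph{ground state at level $\eps$} is a minimizer $Q$ of~\eqref{eq:F} on $\cK$ such that
\begin{equation}\label{eq:scf}
\one(H_V<\eps)\le\gamma_0+Q\le\one(H_V\le\eps),\qquad H_V=H_0+V,\qquad V=v_c(\rho_Q-\nu).
\end{equation}

We use the following facts from~\cite[Proposition 1, Corollary 2, Theorem 2]{CDL}, in the generality in which the model is set in~\cite{GL2}. For $Q\in\cK$ one has $\rho_Q\in L^2\cap\cC$. For $\Sigma_-<\eps<\Sigma_+$, the functional~\eqref{eq:F} is coercive and has minimizers. They all have the same density and satisfy~\eqref{eq:scf}. Two of them therefore differ by a finite-rank operator with zero density, so they have the same value $N(\eps)$ of $\Tr_0Q$.

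We also recall that $\Tr_0(P-\gamma_0)$ is the index of the pair $(P,\gamma_0)$ when $P$ is a projector and $P-\gamma_0\in\fS_2$. The index of $(P,P')$ is an integer and is additive. It vanishes if $\|P-P'\|<1$, and it equals $\Tr(P-P')$ if $P-P'\in\fS_1$~\cite{ASS,HLS}.

\subsection{The supercell energy}

For $f$ on $\T_L$ with mean $\overline f$, let $D_L(f)=4\pi\la f-\overline f,(-\Delta)^{-1}(f-\overline f)\ra$. We minimize over the operators $0\le\gamma\le1$ on $L^2(\T_L)$:
\[
I^L_\nu(N)=\min\Big\{\tfrac12\Tr(-\Delta\gamma)+\tfrac12D_L(\rho_\gamma-\mu_\per-\nu),\ \ \Tr\gamma=L^3\!\int_\Gamma\mu_\per+N\Big\}.
\]
The supercell energies of the defect are
\[
E^L(N)=I^L_\nu(N)-I^L_0(0),\qquad J^L(\eps)=\inf_N\,\{E^L(N)-\eps N\}.
\]
For large $L$, $J^L(\eps_F)$ and $J(\eps_F)$ are the quantities $J^L_\nu$ and $J_\nu$ of~\cite{GL2}.

\subsection{Main results}

Let $M\ge1$ be the macroscopic dielectric matrix of the crystal~\cite{CL,GL2}; see~\eqref{eq:M}. The operator $-\frac1{4\pi}\dv M\nabla$ has the Green function $g(x)=(\det M\;x^TM^{-1}x)^{-1/2}$ on $\R^3$. Let $G$ be its zero-mean Green function on $\T_1$, and $\fm=\lim_{x\to0}(G-g)(x)$. For $z,n\ge0$ we define
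\begin{equation}\label{eq:fe}
\fe(z,n)=\frac{\fm z^2}2+\min\Big\{z\int_{\T_1}G\sigma+\frac12\int_{\T_1}\sigma\,(G*\sigma),\quad\sigma\ge0,\ \int_{\T_1}\sigma=n\Big\}.
\end{equation}
In particular $\fe(z,0)=\fm z^2/2$ and $\fe(0,n)=0$.

\begin{theorem}[Range of the bound charges]\label{th:range}
The function $N(\cdot)$ is continuous and nondecreasing on $(\Sigma_-,\Sigma_+)$. Its limits $N_\pm$ at $\Sigma_\pm$ are finite, and $N_-\le Z\le N_+$. There is a ground state at level $\Sigma_\pm$ with $\Tr_0Q=N_\pm$, and $E(N)=E(N_\pm)+\Sigma_\pm(N-N_\pm)$ whenever $\pm(N-N_\pm)\ge0$.
\end{theorem}

For the optimality statement only, we need the band edge $\Sigma\in\{\Sigma_-,\Sigma_+\}$ to have finite effective masses. With $H_k$ the Bloch fibers of $H_0$, this reads:
\[
\boxed{\textbf{(A2)}\ \ \dist(\Sigma,\spec(H_k))\ge c\min_{1\le i\le s}\dist(k-k_i,\Lat^*)^2\ \text{ for some }c>0\text{ and }k_1,\dots,k_s.}
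\]

\begin{theorem}[Convergence rate in every charge state]\label{th:main}
Assume \textbf{(A1)}. Let $N\in\R$, let $N_*$ be the point of $[N_-,N_+]$ closest to $N$, and set $z=|N_*-Z|$ and $n=|N-N_*|$. Write
\[
E^L(N)=E(N)+\frac{\fe(z,n)}L+\mathcal E_L .
\]
There are $C,c>0$, depending on the crystal, $\nu$ and $N$, such that the following holds for large $L$.
\begin{itemize}
\item[i)] $|\mathcal E_L|\le CL^{-7/4}$.
\item[ii)] If $N=N(\eps)$ for some $\eps\in(\Sigma_-,\Sigma_+)$, in particular if $N_-<N<N_+$, then $|\mathcal E_L|\le CL^{-3}$.
\item[iii)] If $\pm(N-N_\pm)>0$, $z>0$, and $\Sigma_\pm$ satisfies \textbf{(A2)}, then $\mathcal E_L\ge cL^{-7/4}$.
\end{itemize}
\end{theorem}

\begin{corollary}[Fixed Fermi level]\label{cor:gc}
Let $\eps\in(\Sigma_-,\Sigma_+)$ and $q=Z-N(\eps)$. If $\eps$ is not an eigenvalue of the operator $H_V$ in~\eqref{eq:scf}, then
\[
J^L(\eps)=J(\eps)+\frac{\fm q^2}{2L}+O(L^{-3}).
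\]
Otherwise the same holds with $O(L^{-9/5})$.
\end{corollary}

The small defects of~\cite{GL2} fall in the first case, with $N(\eps_F)=0$. We do not claim that the exponent $9/5$ is optimal. For large charges, the coefficient is explicit.

\begin{proposition}\label{prop:explicit}
Let $z,n>0$. If the ellipsoid $\{x^TM^{-1}x<r^2\}$ of volume $z|\Gamma|/(z+n)$ does not meet its $\Lat$-translates, then
\[
\fe(z,n)=-\frac9{10}\Big(\frac{4\pi}{3|\Gamma|\det M}\Big)^{1/3}z^{5/3}(z+n)^{1/3}.
\]
\end{proposition}

This is the ion-sphere energy known from jellium~\cite{LN}. Since $z+n=|N-Z|$ and $z$ stays bounded, the Makov-Payne formula fails for every defect once $|N|$ is large, provided $\fm\neq0$.

\begin{remark}
The hypotheses of iii) can be met. A small defect with $Z<0$ has $N_+\ge N(\eps_F)=0>Z$. For \textbf{(A2)}, take $V_0=\sum_iv(x_i)$, with $v$ smooth, periodic and of zero mean, such that the first gap of $-\frac12\partial^2+v$ is more than twice as wide as the first band. Let $\gamma_0$ project on the lowest band, and set $\mu_\per=\rho_{\gamma_0}+\Delta V_0/4\pi$. Both edges satisfy \textbf{(A2)}, because the edges of an open gap of a Hill operator are nondegenerate.
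\end{remark}

\begin{remark}
The constant $\mathfrak a$ of~\cite{GL2} is $-|\Gamma|\fm/4\pi$. The correction is printed with the opposite sign in the 2015 preprint of~\cite{GL2}. Our sign is that of~\cite{MP}. It can be checked in vacuum, where $D_L(\nu)-D(\nu)\sim\fm Z^2/L$.
\end{remark}

\section{The nonlinear response of the Fermi sea}\label{sec:response}

Constants never depend on $L$. On $\T_L$, $|x|$ is the distance to the origin. We write $\jx=(1+|x|^2)^{1/2}$, $K(x)=\jx^{-2}$ and $B_R=\{|x|<R\}$. We fix smooth radial functions $\eta,\bar\eta\ge0$ with $\eta^2+\bar\eta^2=1$, $\eta=1$ on $B_1$ and $\eta=0$ outside $B_2$, and we set $\theta_R=\eta(\cdot/R)^2$. The number $\kappa>0$ is such that $B_{8\kappa}\subset\Gamma$.

\subsection{Locality}

Fix $\lambda_0\in(\Sigma_-,\Sigma_+)$. A family of real potentials $W$, on $\R^3$ or on $\T_L$, is \emph{admissible} if it is bounded in $L^\infty$ and if $\dist(\lambda_0,\spec(H_W))$ is bounded below, where $H_W=H_0+W$. We set
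\[
P_W=\one(H_W<\lambda_0)=\frac1{2\pi i}\oint R_W\,d\lambda,\qquad R_W=(\lambda-H_W)^{-1},\qquad P_W^\perp=1-P_W .
\]
The Combes-Thomas estimate~\cite{CT}, combined with the resolvent formula relative to $(1-\Delta)^{-1}$, gives on the contour
\begin{equation}\label{eq:CT}
|R_W(x,y)|\le C|x-y|^{-1}e^{-c|x-y|},\qquad|P_W(x,y)|\le Ce^{-c|x-y|}.
\end{equation}
The spectral theorem gives
\begin{equation}\label{eq:proj}
\|P_W\phi\|_{H^1}\le C\|(H_W-\lambda)\phi\|_{H^{-1}}\qquad\text{for }\lambda_0\le\lambda\le\Sigma_++1.
\end{equation}

Let $\rho[W]=\rho_{P_W}-\rho_{P_0}$, and let $\chi_W\le0$ be its derivative at $W$ (the polarizability). Given a level $\eps$, we put
\[
\Omega(W)=\Tr_0\big((H_0-\eps)(P_W-P_0)\big)+\int W\rho[W].
\]
Here $\Tr_0$ is the usual trace on $\T_L$, and on $\R^3$ the first term is understood as in~\eqref{eq:F}. The nonlinear parts are
\[
\rho_2[W]=\rho[W]-\chi_0W,\qquad\Omega_3(W)=\Omega(W)-\tfrac12\la W,\chi_0W\ra .
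\]
On $\T_L$, and for compactly supported potentials on $\R^3$, the Hellmann-Feynman formula gives $\Omega'(W)=\rho[W]$, hence $\Omega_3'(W)=\rho_2[W]$.

We measure local oscillations with
\[
\fd u(x)=\sup_y e^{-c_1|x-y|}|u(x)-u(y)|,
\]
where $c_1>0$ is small compared with the rate in~\eqref{eq:CT}. It satisfies $\fd u(x)\le2e^{c_1|x-y|}\fd u(y)$. The next lemma is proved in Section~\ref{pf:local}.

\begin{lemma}\label{lem:local}
Let $W,W'$ be admissible.
\begin{itemize}
\item[i)] The norms $\|\chi_Wu\|_{L^2}$, $\|[P_W,u]\|_{\fS_2}$ and $\|(1-\Delta)\partial_tP_{W+tu}|_{t=0}\|_{\fS_2}$ are at most $C\|\nabla u\|_2$, and $|\la v,\chi_Wu\ra|\le C\|\nabla u\|_2\|\nabla v\|_2$. If $|W|\le C\jx^{-1}$, then
\[
|\la v,(\chi_W-\chi_0)u\ra|\le C\|\nabla v\|_2\,\|\jx^{-1}\fd u\|_2 .
\]
\item[ii)] If $\|W\|_\infty\le\frac12\dist(\lambda_0,\spec(H_0))$, then $|\rho_2[W]|\le C(\fd W)^2$. For $v$ with compact support,
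\[
|\la v,\rho_2[W]\ra|\le C\min\Big\{\int|\nabla v|(\fd W)^2,\ \int\fd v\,(\fd W)^2\Big\}.
\]
\item[iii)] If $W-W'$ is supported in $B_R$, then $\rho[W]-\rho[W']$ and $\rho_2[W]-\rho_2[W']$ are $O(e^{-c\dist(x,B_R)})$.
\item[iv)] If $W$ is admissible on $\R^3$ and supported in $B_{2\kappa L}$, it is admissible on $\T_L$ for large $L$. The values of $\Omega(W)$, $\rho[W]$ and $\rho_{P_0}$ in the two settings differ by $O(e^{-cL})$. So do the operator $\chi_0$ of $\T_L$ and the operator $\chi_0$ of $\R^3$ acting on $L\Lat$-periodic functions.
\end{itemize}
\end{lemma}

Exponentially small errors coming from iv) are omitted in the sequel.

\subsection{The screened Coulomb kernel}

Let $A=-\frac1{4\pi}\Delta-\chi_0$, so that $-\frac1{4\pi}\Delta\le A\le-C\Delta$. If $A_k$ are its Bloch fibers and $e_0$ is the normalized constant function, the real symmetric matrix $M$ is defined by
\begin{equation}\label{eq:M}
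\la e_0,A_k^{-1}e_0\ra\sim\frac{4\pi}{k^TMk}\qquad(k\to0).
\end{equation}
Let $\cG:\cC\to\dot H^1$ be the inverse of $A$ on $\R^3$. Let $\cG^L$ be its inverse on the zero-mean functions of $\T_L$, extended by $\cG^L1=0$. We fix a real $\varphi\in C_c^\infty(\R^3)$ with $\int\varphi=1$, and a smooth even function $g_1$ equal to $g$ outside $B_1$. We set $h_L=L^{-1}(G-g)(\cdot/L)$ on $\Gamma_L$. The following lemma is proved in Section~\ref{pf:green}.

\begin{lemma}\label{lem:green}
Both $\cG(x,y)-g(x-y)$ and $\cG^L(x,y)-L^{-1}G(\frac{x-y}L)$ are $O(|x-y|^{-1}\la x-y\ra^{-1})$. There is a bounded $\Lat$-periodic vector field $\bw$ such that
\[
\cG\varphi=g_1+\bw\cdot\nabla g_1+O(\jx^{-3}),\qquad\cG^L\varphi-\cG\varphi=h_L+\bw\cdot\nabla h_L+O(L^{-3})\ \text{ on }\Gamma_L .
\]
\end{lemma}

\subsection{The far field of a ground state}

Let $Q$ be a ground state at a level $\eps>\Sigma_-$. Its potential $V$ is continuous and tends to zero at infinity. We choose $\lambda_0\in(\Sigma_-,\eps)\setminus\spec(H_V)$ and write
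\[
\gamma_0+Q=P_V+\delta,\qquad\varrho=\rho_\delta,\qquad N_0=\Tr_0(P_V-\gamma_0),\qquad t_0=\Tr\big((H_V-\eps)\delta\big).
\]
The operator $\delta\ge0$ is trace class and is diagonalized by eigenfunctions of $H_V$ with eigenvalues in $(\lambda_0,\eps]$. By~\eqref{eq:scf} and local elliptic regularity,
\begin{equation}\label{eq:delta}
t_0=\min_{0\le\delta'\le P_V^\perp}\Tr\big((H_V-\eps)\delta'\big),\qquad\varrho\le C,\qquad\varrho\le C\,\one_{B_1}*\varrho .
\end{equation}
The Poisson equation for $V$ reads
\begin{equation}\label{eq:AV}
AV=\rho_2[V]+\varrho-\nu .
\end{equation}

\begin{remark}[Holes]\label{rem:holes}
We write all proofs for electrons. For holes, one takes $\lambda_0>\eps$ and $\gamma_0+Q=P_V-\delta$. In the spectral inequalities one replaces $H_W,P_W,\gamma$ by $-H_W,P_W^\perp,1-\gamma$, and charges and potentials change sign. The only asymmetry is that $H_W$ is unbounded on the range of $P_W^\perp$. This plays no role, because components on the far side of $\lambda_0$ are always estimated in $H^1$, and~\eqref{eq:proj} holds for $P_W^\perp$ when $\Sigma_--1\le\lambda\le\lambda_0$.
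\end{remark}

The proof of Theorem~\ref{th:range} (Section~\ref{pf:range}) rests on the next two lemmas, which are proved in Sections~\ref{pf:screen} and~\ref{pf:weights}.

\begin{lemma}\label{lem:screen}
Consider ground states whose potentials are admissible for a common $\lambda_0$ and form a precompact subset of $\dot H^1\cap L^\infty$. For every $\alpha>0$, they satisfy uniformly
\[
|V-\cG\varrho-(N_0-Z)g_1|\le\alpha\,K*\varrho+C_\alpha K,\qquad\fd V\le C(K*\varrho+K).
\]
\end{lemma}

\begin{lemma}\label{lem:weights}
Let $w$ be a smooth real function with $\nabla w$ and $\Delta w$ bounded.
\begin{itemize}
\item[i)] If $H_W\psi=\lambda\psi$ on $\R^3$ or $\T_L$, with $W$ bounded, $\lambda\in[\lambda_0,\Sigma_+]$ and $\psi,w\psi\in L^2$, then
\[
\int w^2(\Sigma_+-\lambda+W-CW^2)|\psi|^2\le C\int(|\nabla w|^2+|\Delta w|^2)|\psi|^2 .
\]
\item[ii)] There are $c_0,r_0>0$ such that, for bounded $f\ge0$ with $(1+w^2)f\in L^1(\R^3)$,
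\[
\int w^2f\,\cG f\ge c_0\int w^2f\,v_cf-C\|\nabla w\|_\infty^2\|f\|_\infty\int_{\dist(x,\,\mathrm{supp}\nabla w)\le r_0}f .
\]
\end{itemize}
\end{lemma}

From now on $z=\Tr_0Q-Z$ is signed, and $\fe(z,0)=\fm z^2/2$ for all $z$. By Theorem~\ref{th:range} and Remark~\ref{rem:holes}, three cases have to be considered. To each we attach an exponent $p$ and an error $e_L$.
\begin{center}
\begin{tabular}{llll}
Case I: & $\Sigma_-<\eps<\Sigma_+$, & $p=2$, & $e_L=L^{-3}$;\\
Case II: & $\eps=\Sigma_+$ and $z>0$, & $p=2$, & $e_L=L^{-2}$;\\
Case III: & $\eps=\Sigma_+$ and $z=0$, & $p=7/5$, & $e_L=L^{-9/5}$.
\end{tabular}
\end{center}
The last lemma of this section is proved in Section~\ref{pf:decay}.

\begin{lemma}\label{lem:decay}
Let $V_1=V-z\cG\varphi$ and $m(R)=\int_{|x|>R}\varrho$. For large $R$,
\[
|V_1|\le C\jx^{-p},\qquad\int_{|x|>R}\big((\fd V)^2+|AV|\big)\le\frac CR,\qquad\big\|\nabla\big((1-\theta_R)V_1\big)\big\|_2^2\le CR^{1-2p}.
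\]
In Cases I and II, $\varrho$ decays faster than any power and $\fd V\le CK$. In Case III,
\[
m(R)\le C/R,\qquad D(\varrho\one_{|x|>R})\le CR^{-14/5},\qquad\int_{B_R}|V|\le CR\log R .
\]
\end{lemma}

\section{Comparison of the two models by duality}\label{sec:supercell}

We fix a ground state with $\Tr_0Q=N_*$ and let $N=N_*+n$, with $n=0$ in Case I and $n\ge0$ otherwise. We drop the constant $-\int V_0\nu$, which is common to both models.

\subsection{The macroscopic charge}

The minimizer $\sigma$ of~\eqref{eq:fe} is $0$ if $n=0$, and is constant if $z=0$. The remaining case is described by the following lemma (see Appendix~\ref{app:obstacle}).

\begin{lemma}\label{lem:obstacle}
Let $z,n>0$. For a suitable constant, $U=zG+G*\sigma+\mathrm{const}$ is nonnegative, and $\sigma=\frac{z+n}{|\Gamma|}\one_S$ with $S=\{U=0\}$. Near some point of $\partial S$, the set $S$ is the epigraph of a $C^1$ function. For small $t>0$ there are functions $0\le\sigma_t\le C$ of integral $n$, supported within distance $t$ of $S$, such that
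\[
\|\nabla\sigma_t\|_1+t\|\nabla\sigma_t\|_\infty\le C,\qquad\|\nabla\sqrt{\sigma_t}\|_2^2\le\frac Ct,\qquad\int U\sigma_t+D_1(\sigma_t-\sigma)\le Ct^3 .
\]
\end{lemma}

In Case II with $n=0$ we put $U=z(G-\min G)$. In Case II we let $U_0=\lim_{x\to0}(U-zg)$, and we decrease $\kappa$ so that $U\ge zg/2$ on $B_{8\kappa}$. In all cases we set
\[
\Theta=\theta_{\kappa L},\qquad\ell=L^{3/4},\qquad\varrho_L=\theta_\ell^2\varrho,\qquad\sigma_L=L^{-3}\sigma(\cdot/L),\qquad b=\frac{z+n}{|\Gamma_L|}.
\]

\subsection{An exact identity}

On $\T_L$, let
\[
\cF^L(\gamma)=\Tr\big(H_0(\gamma-P_0)\big)+\tfrac12D_L(\rho_{\gamma-P_0}-\nu).
\]
Expand the functional defining $I^L_\nu$ around the density $\rho_{\gamma_0}$. Up to $-\int V_0\nu$ and a constant independent of $\gamma$ and $\nu$, we obtain $\cF^L(\gamma)$ with the extra term $\rho_{P_0}-\rho_{\gamma_0}=O(e^{-cL})$ inside $D_L$. The Coulomb term is bounded at the minimizers, since $\Tr((H_0-\eps)(\gamma-P_0))\ge0$. Up to $O(e^{-cL})$, we may therefore replace $E^L(N)$ by the minimum of $\cF^L$ under the constraint $\Tr(\gamma-P_0)=N$, and similarly for $J^L$.

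This minimum is convex in $N$ and at least $\lambda_0N$. It is locally bounded above uniformly in $L$, as one sees by filling or emptying Bloch waves. Hence it is locally Lipschitz in $N$, uniformly in $L$.

For an admissible $W\in H^1(\T_L)$, define the dual functional and its derivative:
\begin{align*}
\Phi^L(W)&=\Omega(W)-\frac1{8\pi}\|\nabla W\|_2^2+\int W(\varrho_L+\sigma_L-\nu-b),\\
r(W)&=\rho[W]+\frac1{4\pi}\Delta W+\varrho_L+\sigma_L-\nu-b .
\end{align*}
We have $\frac12D_L(f)=\frac12D_L(f+\frac{\Delta W}{4\pi})+\int(W-\overline W)f-\frac1{8\pi}\|\nabla W\|^2_2$. For any $\gamma$, with $N'=\Tr(\gamma-P_0)$, this gives
\begin{equation}\label{eq:identity}
\begin{aligned}
\cF^L(\gamma)-\eps N'={}&\Phi^L(W)+\Tr\big((H_W-\eps)(\gamma-P_W)\big)-\int W(\varrho_L+\sigma_L)\\
&+\tfrac12D_L\big(r(W)+\rho_{\gamma-P_W}-\varrho_L-\sigma_L\big)-\overline W\,(N'-N).
\end{aligned}
\end{equation}
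On $\R^3$, let $\Phi(V)=\Omega(V)-\frac1{8\pi}\|\nabla V\|_2^2+\int V(\varrho-\nu)$. By Theorem~\ref{th:range},
\begin{equation}\label{eq:identityR3}
E(N)-\eps N=\cF(Q)-\eps N_*=\Phi(V)+t_0-\int V\varrho .
\end{equation}

\subsection{The trial potential}

We set
\[
Y=\cG^L(z\varphi+\sigma_L),\qquad W_L=\Theta V_1+Y-c_L,\qquad u=W_L-\Theta V,
\]
where the constant $c_L$ is fixed by $\int\varphi u=0$. In Case III, $Y=u=0$. The next lemma is proved in Section~\ref{pf:trial}.

\begin{lemma}\label{lem:trial}
For large $L$, $W_L$ is admissible, $\Tr(P_{W_L}-P_0)=N_0$, and
\begin{gather}
|u|\le C\min(L^{-1},e_L\jx^2),\qquad\fd u\le CL^{-2},\label{eq:u}\\
\Phi^L(W_L)=\Phi(V)+\frac{\fe(z,n)}L+O(e_L),\qquad D_L(r(W_L))=O(e_L).\label{eq:trial}
\end{gather}
In Case II, $W_L=L^{-1}(U(\cdot/L)-U_0)+O(K)$ for $|x|\ge1$.
\end{lemma}

\subsection{End of the proofs}

It remains to estimate the trace in~\eqref{eq:identity}. Let $(e_L^-,e_L^+)=(L^{-3},L^{-3})$ in Case I, and $(e_L^-,e_L^+)=(L^{-9/5},L^{-7/4})$ in Cases II and III. The next three lemmas are proved in Sections~\ref{pf:lower}--\ref{pf:sharp}.

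\begin{lemma}\label{lem:lower}
We have $\mathcal E_L\ge-Ce_L^-$. The lower bounds of Corollary~\ref{cor:gc} hold.
\end{lemma}

\begin{lemma}\label{lem:upper}
We have $\mathcal E_L\le Ce_L^+$.
\end{lemma}

\begin{lemma}\label{lem:sharp}
In Case II, if $n>0$ and \textbf{(A2)} holds at $\Sigma_+$, then $|\mathcal E_L|+L^{-9/5}\ge cL^{-7/4}$.
\end{lemma}

The first two lemmas give points i) and ii) of Theorem~\ref{th:main}. Since $9/5>7/4$, the first and the third give point iii). The upper bounds of Corollary~\ref{cor:gc} follow from ii) and from $J^L(\eps)\le E^L(N(\eps))-\eps N(\eps)$.

\section{Proofs of the intermediate results}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:local}}\label{pf:local}

The first derivative of $\rho[W]$ is $\chi_W$ and the second is $2T_W$, with the kernels
\[
\chi_W(x,y)=\oint R_W(x,y)^2\frac{d\lambda}{2\pi i},\qquad T_W(x,y,y')=\oint R_W(x,y)R_W(y,y')R_W(y',x)\frac{d\lambda}{2\pi i}.
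\]
Both kernels are symmetric because $H_W$ is real. They integrate to zero in each variable, because $R_W^2=-\partial_\lambda R_W$ turns the integrand into an exact derivative. Hence $\chi_Wu(x)=\int\chi_W(x,y)(u(y)-u(x))\,dy$ and
\begin{equation}\label{eq:increments}
\begin{aligned}
\la v,\chi_Wu\ra&=-\frac12\iint\chi_W(x,y)\,(v(x)-v(y))(u(x)-u(y)),\\
T_W(u_1,u_2,u_3)&=-\frac1{12}\iiint T_W(x,y,y')\prod_{i=1}^3\big(u_i(y)+u_i(y')-2u_i(x)\big).
\end{aligned}
\end{equation}
Indeed, in the expanded product only the six terms involving all three variables survive, each with coefficient $-2$.

We bound an increment either by $e^{c_1|x-y|}\fd u(x)$ or by $|x-y|\int_0^1|\nabla u|(x+s(y-x))\,ds$. With~\eqref{eq:CT}, this gives the bounds on $\chi_W$ and $[P_W,u]$, and
\begin{equation}\label{eq:T}
|T_W(u_1,u_2,u_3)|\le C\int\fd u_1\,\fd u_2\,\fd u_3,\qquad\text{where $\fd u_1$ may be replaced by $|\nabla u_1|$.}
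\end{equation}
If $|W|\le C\jx^{-1}$, the formula $R_W-R_0=R_WWR_0$ shows that $\chi_W-\chi_0$ and $T_W-T_0$ satisfy the same bounds with an extra weight $\jx^{-1}$. In $\partial_tP_{W+tu}=\oint R_WuR_W\frac{d\lambda}{2\pi i}$, only the blocks $P_WuP_W^\perp$ and $P_W^\perp uP_W$ contribute, and they are controlled by $[P_W,u]$. This proves i).

For ii), write $\rho_2[W]=2\int_0^1(1-s)T_{sW}(\cdot,W,W)\,ds$ and use~\eqref{eq:T}. For the pointwise bound, subtract $W(x)$ from both arguments. Point iii) follows from the resolvent formula and~\eqref{eq:CT}.

For iv), multiply an eigenfunction on $\T_L$ with eigenvalue in the gap by $\eta(\cdot/3\kappa L)$ and by $\bar\eta(\cdot/3\kappa L)$. This shows that the eigenvalue is within $O(L^{-1})$ of the spectrum of $H_W$ on $\R^3$, which contains that of $H_0$. By the geometric resolvent formula and~\eqref{eq:CT}, the two resolvent kernels then differ by $O(e^{-cL})$ on $B_{4\kappa L}\times B_{4\kappa L}$. The claims follow, using for $\Omega$ the formula
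\[
\Omega(W)=\int W(x)\Big(\oint(\lambda-\eps)(R_0R_W)(x,x)\frac{d\lambda}{2\pi i}-\rho_{P_0}(x)\Big)dx .
\]

\subsection{Proof of Lemma~\ref{lem:green}}\label{pf:green}

By~\eqref{eq:CT}, the fibers $A_k$ form an analytic family with domain $H^2_\per$. They satisfy $A_k\ge\frac1{4\pi}|-i\nabla+k|^2$ and $A_01=0$. So $A_k$ is invertible for $k\notin\Lat^*$, and near $k=0$ it has a simple isolated lowest eigenvalue $\omega(k)$, with projector $\Pi_k$. We choose a smooth eigenfunction $u_k\in H^2_\per\subset L^\infty$ with $u_0=1$ and $|u_k|^2$ of mean one. Since $A$ is real, $\omega$ is even, and~\eqref{eq:M} gives $4\pi\omega(k)=k^TMk+O(|k|^4)$.

Let $\zeta$ be an even cutoff with small support, equal to $1$ near $0$. The fibers $\mathcal B_k=A_k^{-1}-\zeta\omega^{-1}\Pi_k$ are smooth in $k$ as maps $L^2_\per\to H^2_\per$. The corresponding operator $\mathcal B$ therefore maps $L^2$ of a cell to $L^\infty$ of another cell, with a norm decaying faster than any power of their distance. Let $\mathcal Y=4\pi(1-\Delta)^{-1}$, whose kernel is square integrable in each variable. We have
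\[
\mathcal B=\mathcal BA\mathcal Y+\mathcal B\big(\tfrac1{4\pi}+\chi_0\big)\mathcal Y,\qquad(\mathcal BA)_k=1-\zeta\Pi_k,
\]
hence $\mathcal B(x,y)=O(|x-y|^{-1}\la x-y\ra^{-j})$ for all $j$. Now
\[
\cG(x,y)=\mathcal B(x,y)+\int\frac{\zeta(k)u_k(x)\overline{u_k(y)}}{\omega(k)}e^{ik\cdot(x-y)}\frac{dk}{(2\pi)^3}.
\]
The kernel $\cG^L$ is obtained by periodizing $\mathcal B$ and replacing the integral by $|\Gamma_L|^{-1}\sum_{k\in L^{-1}\Lat^*\setminus\{0\}}$.

The amplitude is $4\pi\zeta/k^TMk$ plus a symbol satisfying the hypothesis of Lemma~\ref{lem:riemann} with $s=1$, uniformly in $x,y$. On $\R^3$ the first term gives $g-g_2$, where $g_2=O(|x|^{-1})$ decays rapidly together with its gradient. On $\T_L$ it gives $L^{-1}G(\cdot/L)$, minus the periodization of $g_2$, plus a constant $O(L^{-3})$. With Lemma~\ref{lem:riemann}, this proves the first claim.

After integration against $\varphi(y)$, the amplitude of $e^{ik\cdot x}$ is $4\pi\zeta\,(1+ik\cdot\bw(x))/k^TMk$ plus a symbol with $s=0$, for some bounded periodic $\bw$. The second claim follows in the same way. Taking real parts, we may assume that $\bw$ is real.

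\subsection{Proof of Lemma~\ref{lem:screen}}\label{pf:screen}

Let $V_o=(1-\theta_R)V$ and $F=\fd V_o$. By precompactness and Hardy's inequality, $V_o\to0$ in $\dot H^1\cap L^\infty$ uniformly as $R\to\infty$.

We first check that $\|F\|_2\to0$. By Lemma~\ref{lem:local} i) and iii),
\[
\rho[V]=(\rho[V]-\rho[V_o])+\int_0^1\chi_{sV_o}V_o\,ds
\]
is bounded in $L^2\cap\cC$. So $\varrho=\rho_Q-\rho[V]$ is bounded in $\cC$, and then in $L^2$ by the last inequality of~\eqref{eq:delta}. Thus $\Delta V$ is bounded in $L^2$. Morrey's inequality and interpolation on unit cubes give $\|F\|_2\le C\|\nabla V_o\|_2^{1/4}\|\nabla V_o\|_{H^1}^{3/4}\to0$.

Write~\eqref{eq:AV} as $V=\cG(\varrho+f+\rho_2[V_o])$, where $f=\rho_2[V]-\rho_2[V_o]-\nu$ decays exponentially. Since $\int\chi_0(\theta_RV)=0$ and $\|P_{V_o}-\gamma_0\|<1$,
\[
\int f=\Tr(P_V-P_{V_o})-Z=N_0-Z .
\]
Hence $|\cG f-(N_0-Z)g_1|\le C_RK$ by Lemma~\ref{lem:green}.

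Next, split $\cG(x,y)$ into $g_1(x-y)$ and a remainder. We apply the integrated bound of Lemma~\ref{lem:local} ii) to the first part; it extends to bounded Lipschitz $v$ since $F\in L^2$. We apply the pointwise bound to the remainder. Its local singularity is harmless, because $F^2$, like $\varrho$, is dominated by its local averages. We get
\begin{equation}\label{eq:V}
|V-\cG\varrho-(N_0-Z)g_1|\le CK*F^2+C_RK,\qquad|\cG\varrho-g_1*\varrho|\le CK*\varrho,
\end{equation}
with $C$ independent of $R$. Since $\fd g_1\le CK$, taking oscillations yields
\[
F\le CK*\varrho+C_RK+CK*F^2 .
\]
As $K\in L^2(\R^3)$, we have $\|K(x-\cdot)K(\cdot-y)\|_2\le CK(x-y)$. The positive linear map $h\mapsto K*(Fh)$ therefore sends $K(\cdot-y)$ to a function bounded by $C\|F\|_2K(\cdot-y)$, and its norm on $L^\infty$ is at most $C\|F\|_2$. For large $R$, iteration gives
\[
F\le2CK*\varrho+2C_RK,\qquad K*F^2\le C'\|F\|_2\,(K*\varrho+C_RK).
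\]
We insert this in~\eqref{eq:V} and choose $R$ according to $\alpha$.

\subsection{Proof of Lemma~\ref{lem:weights}}\label{pf:weights}

For i), we have $\la w\psi,(H_W-\lambda)w\psi\ra=\frac12\int|\nabla w|^2|\psi|^2$ and
\[
\la w\psi,(H_0-\Sigma_+)w\psi\ra\ge-C\|P_0w\psi\|_{H^1}^2 .
\]
We conclude by applying~\eqref{eq:proj} to $(H_0-\lambda)w\psi=-Ww\psi-\dv(\psi\nabla w)+\frac12\psi\Delta w$.

For ii), let $\cG'=\cG-c_0v_c$ with $c_0$ small. This is a nonnegative operator, because $A\le-C\Delta$. By Lemma~\ref{lem:green}, its kernel is $O(|x-y|^{-1})$, and it is nonnegative for $|x-y|\ge r_0$. The claim follows from
\[
\int w^2f\,\cG'f=\la wf,\cG'wf\ra+\frac12\iint(w(x)-w(y))^2\cG'(x,y)f(x)f(y).
\]

\subsection{Proof of Theorem~\ref{th:range}}\label{pf:range}

The function $J$ is concave and bounded on the gap, and $-N(\eps)$ is a supergradient. So $N(\cdot)$ is nondecreasing. Let $\eps_k\uparrow\eps\le\Sigma_+$, with ground states $Q_k$ and potentials $V_k$.

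\medskip\noindent\textbf{Step 1: convergence of the potentials.}
By convexity, for $j<k$,
\[
\tfrac12D(\rho_{Q_j}-\rho_{Q_k})\le\cF(Q_j)-\eps_kN(\eps_j)-J(\eps_k)\le J(\eps_j)-J(\eps_k)-(\eps_k-\eps_j)N(\eps_1).
\]
So $V_k$ converges in $\dot H^1$ to some $V$. The $L^6$ bound on $V_k$ gives $\gamma_0+Q_k\le C(1-\Delta)^{-2}$, so the densities are uniformly bounded. Hence $V_k$ is bounded in $C^{1/2}$ and converges uniformly. We fix $\lambda_0\in(\Sigma_-,\eps)\setminus\spec(H_V)$. Lemma~\ref{lem:screen} then applies to $(Q_k)$ for large $k$, and $N_0$ does not depend on $k$.

\medskip\noindent\textbf{Step 2: bound on the number of electrons.}
We omit the index $k$. The operator $\delta$ has finite rank and exponentially decaying eigenfunctions. Summing Lemma~\ref{lem:weights} i) over them, with $w=(1-\theta_R)|x|^{1/2}$, gives
\[
\int w^2(V-CV^2)\varrho\le C\int\varrho .
\]
By Lemma~\ref{lem:screen}, $V\ge\cG\varrho-\frac{c_0}4v_c\varrho-C/|x|$ and $|V|\le C(v_c\varrho+1/|x|)$. As $V$ tends to zero at infinity uniformly in $k$, we can fix $R$ so that $CV^2\le\frac{c_0}4v_c\varrho+1/|x|$ for $|x|\ge R$. Lemma~\ref{lem:weights} ii) now gives $\int w^2\varrho\,v_c\varrho\le C\int\varrho$. On the other hand,
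\[
\int w^2\varrho\,v_c\varrho\ge\frac12\iint_{|x|,|y|>2R}\frac{|x|+|y|}{|x-y|}\varrho(x)\varrho(y)\ge\frac12\Big(\int_{|x|>2R}\varrho\Big)^2 .
\]
Since $\varrho\le C$, the mass $\int\varrho$ is bounded uniformly in $k$. In particular $N_+<\infty$.

\medskip\noindent\textbf{Step 3: the limit.}
The operators $(1-\Delta)\delta_k(1-\Delta)$ are bounded in $\fS_1$. Along a subsequence, $\delta_k\rightharpoonup\delta$ and the densities converge locally. With Lemma~\ref{lem:local} i), we see that $Q=P_V+\delta-\gamma_0$ belongs to $\cK$ and has potential $V$. It satisfies~\eqref{eq:scf} by norm resolvent convergence, and it minimizes~\eqref{eq:F} by Fatou's lemma. Fatou's lemma also gives $\Tr_0Q\le\lim N(\eps_k)$, and monotonicity gives the reverse inequality. This proves left continuity, and the existence of a ground state at $\Sigma_+$ with $\Tr_0Q=N_+$.

Let $Q$ be this state. Minimality gives $E(N_++n)\ge E(N_+)+\Sigma_+n$. For $\alpha>0$, the range of $\one(\lambda_0<H_V<\Sigma_++\alpha)$ is infinite-dimensional, so it contains an orthonormal sequence $\psi_i$ of eigenvectors of $\delta$ with eigenvalues at most $\frac12$. We add $\frac nj\sum_{i\le j}|\psi_i\ra\la\psi_i|$ to $Q$. The added density has mass $n$ and is uniformly $O(1/j)$, so the energy increases by at most $(\Sigma_++\alpha)n+o(1)$. Hence equality holds for $n\ge0$.

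\medskip\noindent\textbf{Step 4: the sign of $z=N_+-Z$.}
Since $\Tr\delta<\infty$, $H_V$ has no spectrum in some interval $(\Sigma_+-c,\Sigma_+)$. Therefore
\[
H_V-\Sigma_+\ge-C(H_V-\Sigma_+)^2 .
\]
We test this on $a_R\phi$. Here $\phi$ is a Bloch wave of energy $\Sigma_+$ with $|\phi|^2$ of mean one, and $a_R=R^{-3/2}a(\cdot/R)$, where $a$ is a smooth real function of $g$, supported in $\{\frac12<g<1\}$, with $\int a^2=1$. We have $\int a_R^2(x)|x-y|^{-2}dx\le CR^{-2}$ for all $y$. Since $\varrho\in L^1$, Lemma~\ref{lem:screen} gives $\int a_R^2V^2\le CR^{-2}$, and we obtain
\[
\int a_R^2|\phi|^2V\ge-CR^{-2}.
\]
For the same reason, $V$ may be replaced here by $g*\varrho+(N_0-Z)g$. The factor $|\phi|^2$ may then be replaced by $1$: write $|\phi|^2-1$ as the divergence of a bounded periodic field and integrate by parts. By Newton's theorem, $(a_R^2*g)(y)=\int a_R^2(x)\min(g(x),g(y))\,dx$. Thus
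\[
z\int a_R^2g-\iint a_R^2(x)\big(g(x)-g(y)\big)_+\varrho(y)\ge-CR^{-2},
\]
which implies
\begin{equation}\label{eq:newton}
\int_{\{g<1/4R\}}\varrho\le4z\int a^2g+\frac CR .
\end{equation}
Letting $R\to\infty$ gives $z\ge0$. Right continuity and the statements at $\Sigma_-$ follow by Remark~\ref{rem:holes}.

\subsection{Proof of Lemma~\ref{lem:decay}}\label{pf:decay}

In Case I, $\varrho$ decays exponentially. In Cases II and III, let
\[
\varrho^\out=\varrho\one_{|x|>R/2},\qquad\tau(R)=R^{-1}+\int\min(1,|y|/R)\,\varrho(y)\,dy,
\]
so that $\tau(R)\to0$. Lemmas~\ref{lem:green} and~\ref{lem:screen} give
\begin{equation}\label{eq:out}
|V-zg-\cG\varrho^\out|\le\alpha\,v_c\varrho^\out+C_\alpha\tau(R)/|x|\qquad\text{for }|x|\ge R.
\end{equation}
We use Lemma~\ref{lem:weights} with $w=1-\theta_R$ and $f=\varrho^\out$, and we absorb $V^2=o(1)|V|$ as in Step 2 above. For large $R$ we obtain
\begin{equation}\label{eq:shell}
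\int w^2\varrho\Big(c\,v_c\varrho^\out+\frac{cz-C\tau(R)}{|x|}\Big)\le\frac C{R^2}\int_{R/2<|x|<4R}\varrho .
\end{equation}

In Case II, the masses $m_j$ of $\varrho$ in the shells $2^j<|x|<2^{j+1}$ thus satisfy
\[
m_j\le C2^{-j}(m_{j-2}+m_{j-1}+m_j).
\]
With~\eqref{eq:delta}, $\varrho$ decays faster than any power. In Cases I and II, Lemma~\ref{lem:screen} then gives $|V_1|+\fd V\le CK$.

In Case III,~\eqref{eq:newton} gives $m(R)\le C/R$, hence $\tau(R)\le CR^{-1}\log R$. Then~\eqref{eq:shell} gives $D(\varrho\one_{|x|>2R})\le CR^{-3}\log R$. By~\eqref{eq:delta} and the Cauchy-Schwarz inequality for $D$,
\[
\|v_c\varrho^\out\|_\infty\le CD(\varrho\one_{|x|>R/2-1})^{1/2}\le CR^{-7/5}.
\]
Also $\int_{B_{2R}}v_c\varrho^\out\le CR^2m(R/2)\le CR$. The pointwise and integral bounds on $V=V_1$ follow from~\eqref{eq:out}.

In all cases, $\fd V\le C(K*\varrho^\out+K)$ for $|x|\ge R$, and $\|K*\varrho^\out\|_2\le Cm(R/2)$. By~\eqref{eq:AV} and Lemma~\ref{lem:local}, $|AV|\le\varrho+C(\fd V)^2+Ce^{-c|x|}$ outside the support of $\nu$. This proves the second estimate of the lemma. Finally, with $w=1-\theta_R$,
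\[
\la wV_1,AwV_1\ra=\la w^2V_1,AV\ra+\frac1{4\pi}\int|\nabla w|^2V_1^2+\frac12\iint\chi_0(x,y)(w(x)-w(y))^2V_1(x)V_1(y).
\]
The right side is $O(R^{-1-p}+R^{1-2p})$, which proves the third estimate.

\subsection{Proof of Lemma~\ref{lem:trial}}\label{pf:trial}

\noindent\textbf{Step 1: pointwise bounds.}
On $\Gamma_L$ we have
\[
u=z(\cG^L\varphi-\cG\varphi)+z(1-\Theta)\cG\varphi+\cG^L\sigma_L-c_L .
\]
In Case II, Lemma~\ref{lem:green} gives $u=L^{-1}(U-U_0-z\theta_\kappa g)(\cdot/L)+O(L^{-2})$. The function in brackets is Lipschitz and vanishes at $0$. In Case I, it gives $c_L=z\fm/L+O(L^{-3})$ and
\begin{equation}\label{eq:twoscale}
u=\xi+\bw\cdot\nabla\xi+O\big(L^{-3}+L^{-2}\one_{|x|\ge\kappa L}\big),\qquad Y=\xi'+\bw\cdot\nabla\xi'+O(\jx^{-3}),
\end{equation}
where $\xi=zL^{-1}(G-\theta_\kappa g-\fm)(\cdot/L)$ and $\xi'=z(g_1+h_L)$. These two functions are smooth and even on $\T_L$, and
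\[
|\nabla\xi|\le C|x|L^{-3},\qquad|\nabla^2\xi|\le CL^{-3},\qquad|\nabla^j\xi'|\le C\jx^{-1-j}.
\]
This proves~\eqref{eq:u} and the last claim of the lemma. It also gives $\fd u\le C\jx L^{-3}$ in Case I.

Since $u$ and $(1-\Theta)V$ tend to zero uniformly, Lemma~\ref{lem:local} iv) shows that the potentials $\Theta V+su$, $0\le s\le1$, are admissible. The integer $\Tr(P_W-P_0)$ is constant along this path. It equals $N_0$ by the same lemma and the stability of the index.

\medskip\noindent\textbf{Step 2: the residual.}
As $AY=z\varphi+\sigma_L-b$,
\[
r(W_L)=\rho_2[W_L]+\varrho_L-\nu-z\varphi-A(\Theta V_1).
\]
By Lemma~\ref{lem:local} i), $D_L(\rho_2[W_L]-\rho_2[\Theta V])\le C\|\jx^{-1}\fd u\|_2^2\le CL^{-3}$. After replacing $\rho_2[W_L]$ by $\rho_2[\Theta V]$, the residual is exponentially small outside $B_{3\kappa L}$. By~\eqref{eq:AV} it agrees with the function
\[
\tilde r=\rho_2[\Theta V]-\rho_2[V]+A\big((1-\Theta)V_1\big)+\varrho_L-\varrho\qquad\text{on }\R^3 .
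\]
The oscillation $\fd((1-\Theta)V)$ is at most $C(\fd V+K)$, and it is exponentially small on $B_{\kappa L/2}$. Lemmas~\ref{lem:local} i) and~\ref{lem:decay} thus give
\[
D(\tilde r)\le C\big(L^{-3}+L^{1-2p}+D(\varrho\one_{|x|>\ell})\big)\le Ce_L .
\]
This bound transfers to $D_L$ by duality, since $\|\nabla(\theta_{3\kappa L}v)\|_2\le C\|\nabla v\|_2$ for $v$ of zero mean on $\T_L$.

\medskip\noindent\textbf{Step 3: the quadratic part of the energy.}
Completing the squares gives
\begin{align*}
\Phi^L(W_L)&=\Omega_3(W_L)+\la W_L,\varrho_L-\nu-z\varphi\ra-\tfrac12\la\Theta V_1,A\Theta V_1\ra+\tfrac12\la z\varphi+\sigma_L,Y\ra,\\
\Phi(V)&=\Omega_3(V)+\la V,\varrho-\nu-z\varphi\ra-\tfrac12\la V_1,AV_1\ra+\tfrac12z^2\la\varphi,\cG\varphi\ra .
\end{align*}
The second terms differ by $O(e_L+\ell^{-1}m(\ell))$ in Cases I and II, and by $O(\ell^{-12/5})$ in Case III. Both are $O(e_L)$. With $v=(1-\Theta)V_1$, the third terms differ by $\la v,AV\ra-\frac12\la v,Av\ra=O(L^{1-2p})$. By Lemma~\ref{lem:green}, the last terms differ by $\fe(z,n)/L+O(e_L)$.

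\medskip\noindent\textbf{Step 4: the nonlinear part.}
It remains to prove $\Omega_3(W_L)=\Omega_3(V)+O(e_L)$. For $Q=P_W-\gamma_0$ we have $Q^{++}-Q^{--}=Q^2$, so Lemma~\ref{lem:local} i) gives $\Omega_3(\theta_RV)\to\Omega_3(V)$ as $R\to\infty$.

Fix $V_c=\theta_{R_0}V$ with $R_0$ large. For the potentials $W$ below, Lemma~\ref{lem:local} ii) applies to $W-V_c$, and $\rho_2[W]-\rho_2[W-V_c]=O(e^{-c|x|})$. We integrate $\Omega_3'=\rho_2$ along the segment from $\Theta V$ to $\theta_RV$. The direction $v=(\theta_R-\Theta)V$ vanishes on $B_{\kappa L}$ and has $\fd v\le CL^{-p}$. Letting $R\to\infty$, we find
\[
|\Omega_3(V)-\Omega_3(\Theta V)|\le CL^{-p}\int_{|x|>\kappa L/2}(\fd V+K)^2+Ce^{-cL}\le CL^{-1-p}.
\]
We now pass to $\T_L$ and set $W_s=\Theta V+su-V_c$. By~\eqref{eq:u},
\[
\Omega_3(W_L)-\Omega_3(\Theta V)=\int_0^1\la u,\rho_2[W_s]\ra\,ds+O(e_L).
\]
In Case III, $u=0$. Otherwise $\fd W_s\le CK$, so the integrand is $O(\int K^2\fd u)=O(L^{-2})$. This settles Case II.

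In Case I this estimate only gives $L^{-3}\log L$, and we use parity. We have
\[
\la u,\rho_2[W_s]\ra=2\int_0^1(1-s')\,T_{s'W_s}(u,W_s,W_s)\,ds' .
\]
Replacing $T_{s'W_s}$ by $T_0$ costs $C\int\jx^{-1}K^2\fd u\le CL^{-3}$. Up to a constant, $W_s-Y$ equals $\Theta V_1-V_c-(1-s)u$. By~\eqref{eq:T}, replacing $W_s$ by $Y$ costs
\[
CL^{-3}\int\big(|\nabla(\Theta V_1-V_c)|+\fd u\big)\jx^{-1}\le CL^{-3},
\]
where we used the third estimate of Lemma~\ref{lem:decay} on dyadic shells. We finally insert~\eqref{eq:twoscale} in~\eqref{eq:increments} and expand $\xi,\xi'$ to first order at $x$. This gives
\[
T_0(u,Y,Y)=\sum_{i,j,k}\int_{\T_L}\Lambda_{ijk}\,\partial_i\xi\,\partial_j\xi'\,\partial_k\xi'+O(L^{-3}),
\]
with bounded $\Lat$-periodic functions $\Lambda_{ijk}$. The gradient of $\partial_i\xi\,\partial_j\xi'\,\partial_k\xi'$ is $O(L^{-3}K^2)$, so $\Lambda_{ijk}$ can be replaced by its mean at a cost $O(L^{-3})$. The remaining integrand is odd, and its integral vanishes.

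\subsection{Proof of Lemma~\ref{lem:lower}}\label{pf:lower}

We drop the nonnegative term $D_L$ in~\eqref{eq:identity} and compare with~\eqref{eq:identityR3}.

\medskip\noindent\textbf{Cases I and II.}
For bounded $\beta$, let
\[
W^\beta=W_L+v,\qquad v=\beta L^{-1}(1-\theta_{L^{1/5}}),\qquad\|\nabla v\|_2^2\le CL^{-9/5}.
\]
Along the segment from $W_L$ to $W^\beta$, $\int r=\int(\varrho_L-\varrho)$ decays faster than any power of $L$. Since $r$ is the derivative of $\Phi^L$, Lemma~\ref{lem:local} i) shows that $W^\beta$ satisfies~\eqref{eq:trial} with $L^{-9/5}$ in place of $e_L$.

In Case I we take $W=W^\beta$ with any bounded $\beta$, and $\eps'=\eps$. In Case II we take $W=W^{U_0}$, so that
\[
W=L^{-1}U(\cdot/L)-U_0L^{-1}\theta_{L^{1/5}}+O(K)\qquad\text{for }|x|\ge1,
\]
and we take $\eps'=\Sigma_+-C_1L^{-2}$ with $C_1$ large. In both cases $\int W(\varrho_L+\sigma_L)=\int V\varrho+O(e_L)$; in Case II this uses $U\sigma=0$. Moreover, for a fixed large $R_0$,
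\[
\Sigma_+-\eps'+W-CW^2\ge L^{-2}+c|x|^{-1}\one_{|x|\le8\kappa L}\qquad\text{for }|x|\ge R_0 .
\]

Let $\psi_j$ be the orthonormal eigenfunctions of $H_W$ with eigenvalues $\lambda_j\in(\lambda_0,\eps')$. Lemma~\ref{lem:weights} i), with $w=1-\theta_R$ and $R_0\le R\le2\kappa L$, gives
\[
\frac1R\int_{2R<|x|<4R}|\psi_j|^2+\frac1{L^2}\int_{|x|>2R}|\psi_j|^2\le\frac C{R^2}\int_{R<|x|<2R}|\psi_j|^2 .
\]
By iteration, $\|\jx^k\psi_j\|_2\le C_k$ for all $k$. As $\sum_j|\psi_j|^2\le C$, the number of these eigenfunctions is bounded.

By~\eqref{eq:u}, $\|(H_V-\lambda_j)\Theta\psi_j\|_{H^{-1}(\R^3)}\le Ce_L$. With~\eqref{eq:proj} we deduce
\[
\lambda_j-\eps=\la P_V^\perp\Theta\psi_j,(H_V-\eps)P_V^\perp\Theta\psi_j\ra+O(e_L).
\]
We sum over $j$ and use~\eqref{eq:delta} with $\delta'=\sum_j|P_V^\perp\Theta\psi_j\ra\la P_V^\perp\Theta\psi_j|$. For every $0\le\gamma\le1$, this yields
\begin{equation}\label{eq:eigen}
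\Tr\big((H_W-\eps')(\gamma-P_W)\big)\ge\sum_j(\lambda_j-\eps')\ge t_0-Ce_L .
\end{equation}
If $N'=N$, replacing $\eps'$ by $\eps$ changes the left side by $(\eps'-\eps)(N-N_0)=O(e_L)$. Taking $\beta=0$ in Case I, we obtain $\mathcal E_L\ge-Ce_L^-$.

For Corollary~\ref{cor:gc}, $N'$ is free. We choose $\beta$ so that $\overline W=0$, and~\eqref{eq:eigen} gives the lower bound with error $L^{-9/5}$. If $\eps\notin\spec(H_V)$, we take instead $W=W_L$, and $\lambda_0$ so close to $\eps$ that $\delta=0$ and $N=N_0$. For large $L$, $H_W$ has no spectrum in $[\lambda_0,\eps+\overline W]$. The trace and the last term of~\eqref{eq:identity} then add up to $\Tr((H_W-\eps-\overline W)(\gamma-P_W))\ge0$, and the error is $O(L^{-3})$.

\medskip\noindent\textbf{Case III.}
Let $\eta_L=\eta(\cdot/\kappa L)$, $\bar\eta_L=\bar\eta(\cdot/\kappa L)$ and $W=W_L=\eta_L^2V$. The IMS formula gives
\[
\la\psi,(H_W-\eps)\psi\ra=\la\eta_L\psi,(H_V-\eps)\eta_L\psi\ra+\la\bar\eta_L\psi,(H_0-\eps)\bar\eta_L\psi\ra+O(L^{-2})\|\psi\|_2^2 .
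\]
We have $|V|\le C/L$ on the support of $\bar\eta_L$, and
\begin{equation}\label{eq:intertwine}
P_V\eta_L-\eta_LP_W=\oint R_V(H_V\eta_L-\eta_LH_W)R_W\frac{d\lambda}{2\pi i}.
\end{equation}
This formula and its analogue for $P_0\bar\eta_L$ show that
\[
\|P_V\eta_L\psi\|_{H^1}+\|P_0\bar\eta_L\psi\|_{H^1}\le CL^{-1}\|\psi\|_2\qquad\text{if }P_W\psi=0 .
\]
For $N'=N$, the trace in~\eqref{eq:identity} is smallest for some $\gamma=P_W+\delta'$ with $0\le\delta'\le P_W^\perp$ and $\Tr\delta'=N-N_0$. It is therefore at least
\[
\Tr\big((H_V-\eps)P_V^\perp\eta_L\delta'\eta_LP_V^\perp\big)-CL^{-2}\ge t_0-CL^{-2}.
\]
By Lemma~\ref{lem:decay}, $\int W(\varrho_L+\sigma_L)=\int V\varrho+O(\ell^{-12/5}+L^{-2}\log L)$. This ends the proof.

\subsection{Proof of Lemma~\ref{lem:upper}}\label{pf:upper}

We use~\eqref{eq:identity} with $W=W_L$ and a trial state, built in three steps.

\medskip\noindent\textbf{Step 1: the bound electrons.}
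Write $\delta=\sum_id_i|\psi_i\ra\la\psi_i|$ with $H_V\psi_i=\lambda_i\psi_i$. Only finitely many $\lambda_i$ differ from $\eps$, and the corresponding $\psi_i$ decay exponentially. By Lemma~\ref{lem:decay} and~\eqref{eq:u},
\begin{gather*}
\Tr\big((H_V-\eps)\theta_\ell\delta\theta_\ell\big)=\sum_id_i(\lambda_i-\eps)\|\theta_\ell\psi_i\|_2^2+\frac12\int|\nabla\theta_\ell|^2\varrho=t_0+O(e_L),\\
\sum_id_i\|(H_W-\lambda_i)\theta_\ell\psi_i\|_{H^{-1}}^2\le C\int u^2\varrho_L+C\ell^{-2}m(\ell)\le Ce_L .
\end{gather*}
In particular $\Tr((H_W-\eps)\theta_\ell\delta\theta_\ell)-\int W\varrho_L=t_0-\int V\varrho+O(e_L)$.

\medskip\noindent\textbf{Step 2: the unbound electrons.}
We construct an operator $0\le\omega\le1$, supported outside $B_{2\ell}$, such that
\begin{equation}\label{eq:omega}
\Tr\big((H_W-\eps)\omega\big)-\int W\sigma_L=O(e_L^+),\qquad D_L(\rho_\omega-\sigma_L)=O(e_L^+).
\end{equation}
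In Case I, and in Case II with $n=0$, we take $\omega=0$.

Otherwise, let $\Sigma_+\in\spec(H_{k_0})$. The first-order perturbation matrix of this eigenvalue vanishes in every direction, since an eigenvalue would otherwise enter the gap. For any fixed $j_0$, we can thus choose $j_0$ Bloch waves $\phi_j$ with distinct quasi-momenta in $L^{-1}\Lat^*$, within $O(L^{-1})$ of $k_0$, and with energies $\Sigma_++O(L^{-2})$. We normalize $|\phi_j|^2$ to have mean one, so that $\phi_j$ and $\nabla\phi_j$ are bounded. For a real Lipschitz function $a$ with $a^2\le CL^{-3}$, let
\[
\omega=\frac1{j_0}\sum_{j=1}^{j_0}|a\phi_j\ra\la a\phi_j| .
\]
The $\phi_j$ are orthogonal, so $\omega\le1$ if $j_0$ is large enough. We have $\rho_\omega=a^2(1+\dv\mathbf y)$, where $\mathbf y$ and $\dv\mathbf y$ are bounded and $\Lat$-periodic. Since $|W|\le C\jx^{-1}$,
\[
\big|\Tr\big((H_0-\eps)\omega\big)\big|+\|(H_W-\eps)a\phi_j\|_{H^{-1}}^2\le C(\|\nabla a\|_2^2+L^{-2}).
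\]

In Case II we take $t=L^{-1/4}$ and $a^2=c_aL^{-3}\sigma_t(\cdot/L)$, with $c_a$ fixed by $\Tr\omega=n$. Integration by parts gives $c_a=1+O(L^{-1})$. We write $a^2\dv\mathbf y=\dv(a^2\mathbf y)-\mathbf y\cdot\nabla a^2$, and we use $D_L(\dv f)\le C\|f\|_2^2$ and $D_L(f)\le C\|f\|_{6/5}^2$. Lemma~\ref{lem:obstacle} then gives
\[
\|\nabla a\|_2^2\le\frac C{tL^2},\qquad D_L(\rho_\omega-\sigma_L)\le C\Big(\frac{t^3}L+\frac1{t^2L^3}\Big).
\]
The densities $\rho_\omega$ and $\sigma_L$ have the same mass, and $U\sigma=0$. So the last claim of Lemma~\ref{lem:trial} gives
\[
\Big|\int W(\rho_\omega-\sigma_L)\Big|\le\frac CL\int U\sigma_t+\frac C{L^2}.
\]
All these terms are $O(L^{-7/4})$.

In Case III we take $a=c_aL^{-3/2}(1-\theta_{2\ell})$, with $c_a$ fixed by $\Tr\omega=n+\int(\varrho-\varrho_L)$. Then
\[
\|\nabla a\|_2^2\le\frac{C\ell}{L^3},\qquad D_L(\rho_\omega-\sigma_L)\le C\,\frac{L^3+\ell^5}{L^6},\qquad\int|W|(\rho_\omega+\sigma_L)\le\frac{C\log L}{L^2},
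\]
and~\eqref{eq:omega} holds again.

\medskip\noindent\textbf{Step 3: the Pauli constraint.}
The two terms of $\omega'=\theta_\ell\delta\theta_\ell+\omega$ have disjoint supports, so $0\le\omega'\le1$. Our trial state is $\gamma=P_W+P_W^\perp\omega'P_W^\perp$. Write $\omega'=\sum_id_i'|f_i\ra\la f_i|$, with the vectors of Steps 1 and 2. By~\eqref{eq:proj},
\[
\sum_id_i'\|P_Wf_i\|_{H^1}^2\le Ce_L^+ .
\]
Projecting $\omega'$ therefore changes its trace and its $H_W$-energy by $O(e_L^+)$. By the H\"older and Sobolev inequalities, it changes its density by $O(\sqrt{e_L^+})$ in $L^{6/5}$.

Thus $N'=N+O(e_L^+)$, and~\eqref{eq:identity},~\eqref{eq:identityR3} and~\eqref{eq:trial} give
\[
E^L(N')\le E(N)+\frac{\fe(z,n)}L+Ce_L^+ .
\]
We conclude with the uniform Lipschitz continuity of $E^L$.

\subsection{Proof of Lemma~\ref{lem:sharp}}\label{pf:sharp}

Let $X=|\mathcal E_L|+L^{-9/5}$, and let $W=W^{U_0}$ and $\eps'$ be as in Section~\ref{pf:lower}. Let $\gamma$ minimize $\cF^L$ with $N'=N$. Put
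\[
\delta'=P_W^\perp\gamma P_W^\perp,\qquad\delta''=P_W(1-\gamma)P_W,\qquad\text{so that }\Tr\delta'=N-N_0+\Tr\delta''.
\]
On the support of $\bar\eta_L$ we have $-CL^{-2}\le W\le CL^{-1}$. For $P_W\psi=0$, the IMS formula and the argument of~\eqref{eq:intertwine} give
\[
\la\psi,(H_W-\eps')\psi\ra\ge\la P_W^\perp\eta_L\psi,(H_W-\eps')P_W^\perp\eta_L\psi\ra+\la\bar\eta_L\psi,|H_0-\Sigma_+|\bar\eta_L\psi\ra-CL^{-2}\|\psi\|^2_2 .
\]
We take the trace against $\delta'$, and we bound the first term on the right by~\eqref{eq:eigen}. The block $\delta''$ contributes at least $c\Tr\delta''$ to the trace in~\eqref{eq:identity}. Keeping the term $D_L$ this time, we find
\begin{equation}\label{eq:excess}
\Tr\delta''+\Tr\big(|H_0-\Sigma_+|\bar\eta_L\delta'\bar\eta_L\big)+D_L(\rho_{\gamma-P_W}-\varrho_L-\sigma_L)\le CX .
\end{equation}

Let $0\le f\le1$ be Lipschitz and supported in $\{\bar\eta_L=1\}$. We have $\|P_W\gamma P_W^\perp\|_{\fS_2}^2\le\Tr\delta''$ and $\|[P_W,f]\|_{\fS_2}\le C\|\nabla f\|_2$. The integral of $\rho_{\gamma-P_W}-\varrho_L-\sigma_L$ decays faster than any power of $L$. So~\eqref{eq:excess} implies
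\begin{equation}\label{eq:weak}
\Big|\int f(\rho_{\delta'}-\sigma_L)\Big|\le C\sqrt X\,\|\nabla f\|_2+CX .
\end{equation}

For $\mathbf R\in\Lat$, let $\tau_{\mathbf R}\psi=\psi(\cdot-\mathbf R)$. Assumption \textbf{(A2)} gives, fiber by fiber,
\[
\Big\|\prod_{i=1}^s(1-e^{ik_i\cdot\mathbf R}\tau_{\mathbf R})\psi\Big\|_2^2\le C|\mathbf R|^2\la\psi,|H_0-\Sigma_+|\psi\ra .
\]
We expand the product, isolate the term $\psi$, and use~\eqref{eq:excess}. This yields
\begin{equation}\label{eq:translate}
\int f\rho_{\delta'}\le C\sum_{j=1}^s\int f(\cdot+j\mathbf R)\rho_{\delta'}+C|\mathbf R|^2X .
\end{equation}

By Lemma~\ref{lem:obstacle}, in suitable coordinates $S$ is locally $\{x_3\ge h(x')\}$ with $h\in C^1$. This region lies outside $B_{4\kappa}$. Let $t=L^{-1/4}$ and
\[
f(x)=f_1(x'/L)\,f_2\big((x_3/L-h(x'/L))/t\big),
\]
where $f_1$ and $f_2$ are fixed bump functions and $f_2$ is supported in $(0,1)$. Then $\int f\sigma_L\ge ct$ and $\|\nabla f\|_2^2\le CL/t$. We choose $\mathbf R$ within $O(1)$ of $(0,0,2tL)$. For $1\le j\le s$, the functions $f(\cdot+j\mathbf R)$ are supported outside $LS$. Combining~\eqref{eq:weak} and~\eqref{eq:translate}, we get
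\[
ct\le C\sqrt{XL/t}+Ct^2L^2X .
\]
Hence $X\ge c\min(t^3L^{-1},t^{-1}L^{-2})=cL^{-7/4}$.

\appendix

\section{The obstacle problem}\label{app:obstacle}

We use the following classical results~\cite{Caf1,Caf2,PSU}; a linear change of variables reduces $\dv M\nabla$ to $\Delta$. The solution of an obstacle problem with smooth data is $C^{1,1}$. Suppose that $U\ge0$ solves $\Delta U=\one_{\{U>0\}}$. On compact sets, the $t$-neighborhood of $\partial\{U=0\}$ has measure $O(t)$. Near any boundary point where $\{U=0\}$ has positive density, this set is the epigraph of a $C^1$ function.

\begin{proof}[Proof of Lemma~\ref{lem:obstacle}]
Let $v$ minimize $\frac1{8\pi}\int\nabla v\cdot M\nabla v+\frac n{|\Gamma|}\int v$ among the $v\in H^1(\T_1)$ with $v\ge-zG$. Then $\sigma=\frac n{|\Gamma|}-\frac1{4\pi}\dv M\nabla v$ is a nonnegative measure of mass $n$, and $v=G*\sigma+\mathrm{const}$ is bounded below. The constraint is therefore inactive near $0$, and the obstacle can be smoothed there. So $U=v+zG\ge0$ is $C^{1,1}$ away from $0$, and $\sigma$ vanishes outside $S=\{U=0\}$. Since $\nabla^2U=0$ almost everywhere on $S$, we get $\sigma=\frac{z+n}{|\Gamma|}\one_S$. This $\sigma$ is the minimizer in~\eqref{eq:fe}, because the energy of any other $\sigma'$ is larger by
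\[
\int U\sigma'+\frac12\int(\sigma'-\sigma)\,G*(\sigma'-\sigma).
\]
As $|S|>0$ and $|\partial S|=0$, some ball contained in $S$ touches $\partial S$. At the touching point, $S$ has positive density.

Let $\sigma_t=\sigma*j_t^2$, where $j_t=t^{-3/2}j(\cdot/t)$ and $j\in C_c^\infty(B_1)$ is real and even with $\int j^2=1$. The functions $\sigma_t-\sigma$, $\nabla\sigma_t$ and $U\sigma_t$ vanish outside the $t$-neighborhood of $\partial S$, which has measure $O(t)$. On this neighborhood, $U\le Ct^2$ and $|\nabla\sqrt{\sigma_t}|^2\le\sigma*|\nabla j_t|^2\le Ct^{-2}$. Finally, $\sigma_t-\sigma$ is the divergence of
\[
-\int_0^1\!\!\int y\,j_t^2(y)\,\sigma(\cdot-sy)\,dy\,ds .
\]
This field is $O(t)$, and it is supported in the same neighborhood because $j$ is even. All the bounds follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
Let $B$ be the ellipsoid and $\beta=(z+n)/|\Gamma|$. By Newton's theorem, $U=zg-\beta\,g*\one_B$ is positive in $B$ and zero outside. Seen on $\T_1$, it equals $zG+G*\sigma+\mathrm{const}$ with $\sigma=\beta(1-\one_B)$. As above, this $\sigma$ is the minimizer. Hence
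\[
\fe(z,n)=\frac12\Big(z\lim_{x\to0}(U-zg)-\beta\int_BU\Big)=\frac12\Big(-\frac32-\frac3{10}\Big)\frac{z^2}{r\sqrt{\det M}} .
\]
We conclude with $\frac{4\pi}3r^3\sqrt{\det M}=z/\beta$.
\end{proof}

\section{Singular Riemann sums}

The following estimate is in the spirit of the appendix of~\cite{GL2}, with uniformity in the phase.

\begin{lemma}\label{lem:riemann}
Let $s\in\{0,1\}$, and let $f$ be supported in a fixed ball, with $|\partial^\alpha f(k)|\le C|k|^{-s-|\alpha|}$ for $|\alpha|\le4$. Then $\check f(x)=(2\pi)^{-3}\int f(k)e^{ik\cdot x}dk$ is $O(\jx^{s-3})$, and for $x\in\Gamma_L$,
\[
\Big|\check f(x)-\frac1{|\Gamma_L|}\sum_{k\in L^{-1}\Lat^*\setminus\{0\}}f(k)e^{ik\cdot x}\Big|\le CL^{s-3}.
\]
\end{lemma}

\begin{proof}
Use a smooth dyadic decomposition $f=\sum_jf_j$, with $f_j$ supported where $|k|\sim2^{-j}$. Integration by parts gives $|\check f_j(x)|\le C2^{j(s-3)}\la2^{-j}x\ra^{-4}$, and the first claim follows by summation. For $2^j\le L$, Poisson's formula bounds the difference for $f_j$ by $C2^{j(s-3)}(2^j/L)^4$. For $2^j>L$, the integral and the sum are both $O(2^{j(s-3)})$, since the sum is empty when $2^j\ge CL$. Summing over $j$ ends the proof.
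\end{proof}

\end{document}
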